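\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{lmodern,microtype,parskip,enumitem}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

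\title{Gaussian subordination, product inequalities\\ and Coxeter systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mart\'inez and Ortega-Moreno proved the Gaussian product inequality for completely monotone functions of $1/s^2$. We prove it for all nonincreasing log-convex functions of $1/s^2$, and show that this hypothesis is optimal. More generally, the inequality holds for all centered factors whose associated density has finite variance and a Cauchy transform subordinate to that of the Gaussian. This class contains the squares of the Hermite polynomials, and it is maximal up to additive constants and closure. We characterize the cases of equality, which are weighted versions of Coxeter systems. We also strengthen the strong polarization inequality, together with the description of its extremizers, to a comparison of distributions on the sphere.
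\end{abstract}

\section{Introduction}

Given unit vectors $v_1,\dots,v_n\in\Sp^{d-1}$ and nonnegative functions $f_1,\dots,f_n$ on the line, the \emph{Gaussian product inequality} is the assertion
\begin{equation}\label{eq:GPI}
\E\prod_{j=1}^n f_j(\ip{v_j}{\bZ})\ \ge\ \prod_{j=1}^n\E f_j(Z).
\end{equation}
Here $Z$ is a standard Gaussian variable and $\bZ$ is a standard Gaussian vector in $\R^d$. Their densities are denoted by $\gamma$ and $\gamma_d$. Frenkel \cite{Fr} conjectured \eqref{eq:GPI} for even powers, and Ouimet and Greaves \cite{OG} proved it for $f_j(s)=|s|^{\alpha_j}$ with any $\alpha_j>0$. Mart\'inez and Ortega-Moreno traced this proof, and their own solution of the strong polarization problem \cite{MOM1}, to an interpolation formula in the Aomoto space of the arrangement $\{v_j^\perp\}$. The formula gave them two results.

\begin{theorem}[Mart\'inez and Ortega-Moreno \cite{MOM2}]\label{thm:MOM}\leavevmode
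\begin{enumerate}[label=\textup{(\roman*)}]
\item Inequality \eqref{eq:GPI} holds if $f_j(s)=g_j(s^{-2})$ with each $g_j$ completely monotone.
\item One has $\min_{u\in\Sp^{d-1}}\sum_j\ip{v_j}{u}^{-2}=n^2$ if and only if no two of the $v_j$ are parallel and $\{\pm v_1,\dots,\pm v_n\}$ is a finite reflection system.
\end{enumerate}
\end{theorem}

We strengthen both parts and show that they are related: the configurations of (ii) are equality cases in (i). Complete monotonicity is a sign condition on all derivatives. Our first theorem reduces it to a condition of second order.

\begin{introtheorem}[Log-convex functions]\label{thm:A}
Let $g_1,\dots,g_n\colon(0,\infty)\to(0,\infty)$ be nonincreasing and log-convex. Then \eqref{eq:GPI} holds, in $(0,\infty]$, for $f_j(s)=g_j(s^{-2})$ and all unit vectors $v_j$.

Conversely, let $g\colon(0,\infty)\to(0,\infty)$ be continuous with $\E g(Z^{-2})<\infty$. Suppose that \eqref{eq:GPI} holds for $n=3$ and $d=2$ whenever
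\[
f_j(s)=g(\lambda s^{-2})^{\theta_j}e^{-c_j/s^2},\qquad \lambda>0,\quad \theta_j,c_j\ge0 .
\]
Then $g$ is nonincreasing and log-convex.
\end{introtheorem}

So, among continuous positive $g$ with $\E g(Z^{-2})<\infty$, this is the largest class for which \eqref{eq:GPI} holds that contains $e^{-r}$ and is closed under dilations, products and positive powers. It contains the nonzero completely monotone functions, by H\"older's inequality, and it is also closed under maxima. The factors $\max(1,|s|)^\alpha$ and $(1+s^6)^{1/2}$ are covered by Theorem~\ref{thm:A} but not by Theorem~\ref{thm:MOM}. Convexity of $f_j$ or of $g_j$ is not sufficient (see Section~\ref{sec:A}).

The known proofs write each factor as a mixture of the kernels $e^{-t^2/2s^2}$, and only completely monotone functions have that form. We use a different principle. For a finite measure or a density $\tau$ on $\R$, let
\[
G_\tau(z)=\int\frac{\dd\tau(a)}{z-a}
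\]
be its Cauchy transform. Let $\C^+$ be the upper half-plane, and put $G=G_\gamma$ and $\Omega=G(\C^+)$. We will see that $G$ is a conformal map and that $\Omega$ is convex.

\begin{definition}
A measurable function $f\ge0$ is \emph{admissible} if $0<\E f(Z)<\infty$, $\E Z^2f(Z)<\infty$, $\E Zf(Z)=0$, and the density $\rho=f\gamma/\E f(Z)$ satisfies
\[
G_\rho(\C^+)\subseteq\Omega .
\]
\end{definition}

\begin{introtheorem}[Subordination]\label{thm:B}
Inequality \eqref{eq:GPI} holds for all admissible $f_1,\dots,f_n$ and all unit vectors $v_j$. Sums of admissible functions are admissible, and so are the following functions:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $f(s)=g(s^{-2})$ with $g>0$ nonincreasing and log-convex, provided $\E Z^2f(Z)<\infty$;
\item every log-convex $f\colon\R\to(0,\infty)$ with $\E Z^2f(Z)<\infty$ and $\E Zf(Z)=0$;
\item the square of every Hermite polynomial.
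\end{enumerate}
\end{introtheorem}

If all the factors are of type (b), the inequality follows from Hu's correlation inequality for convex functions \cite{Hu}. If all are of type (c), it is a theorem of Malicet, Nourdin, Peccati and Poly \cite{MNPP}. Theorem~\ref{thm:B} contains these two results and Theorem~\ref{thm:MOM}(i), and it allows the three types to be mixed in one product. Wang \cite{Wa} recently obtained functional product inequalities for complex, quaternionic and Wishart variables by subharmonicity. As he points out, that method does not cover real Gaussian vectors.

\subsection{Equality cases and Coxeter systems}

From now on we write $x_j=\ip{v_j}{x}$ and $R_{jk}=\ip{v_j}{v_k}$. Given weights $t_j>0$, we call the system $(v_j,t_j)$ \emph{balanced} if
\begin{equation}\label{eq:bal}
\sum_{j<k}\frac{R_{jk}\,t_jt_k}{x_jx_k}\equiv0 .
\end{equation}
This is the rational form of the ``main identity'' of Calogero--Moser theory \cite{Ve}. It excludes parallel vectors, since these would create a double pole with positive coefficient. For equal weights it singles out the finite reflection systems. For unequal weights there are other solutions, such as \eqref{eq:three} below.

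A constant factor cancels from \eqref{eq:GPI}, and so does a factor whose vector is orthogonal to all the others. We may therefore discard both. Put
\[
f_{t,a}(s)=\exp\Big(\frac{ts}{s-a}-\frac{t^2}{2(s-a)^2}\Big),\qquad t>0,\ a\in\R .
\]

\begin{introtheorem}[Equality cases]\label{thm:C}
Let $f_1,\dots,f_n$ be admissible and not almost everywhere constant, and suppose that no $v_j$ is orthogonal to all the others. Equality holds in \eqref{eq:GPI} if and only if there are weights $t_j>0$ and a point $c\in\R^d$ such that $(v_j,t_j)$ is balanced and each $f_j$ is a multiple of $f_{t_j,\ip{v_j}{c}}$ almost everywhere. If equality holds and the $f_j$ coincide, then $\{\pm v_1,\dots,\pm v_n\}$ is a finite reflection system.
\end{introtheorem}

The same systems are the extremizers of a distributional form of the strong polarization inequality. Let $\sigma$ be the uniform probability measure on $\Sp^{d-1}$, with $d\ge2$.

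\begin{introtheorem}[Strong polarization in convex order]\label{thm:D}
Let $t_j>0$ with $\sum_jt_j=1$, and let $Q(u)=\sum_jt_j^2/u_j^2$. For every convex nonincreasing $\psi\colon(0,\infty)\to[0,\infty)$,
\begin{equation}\label{eq:cx}
\int_{\Sp^{d-1}}\psi(Q(u))\dd\sigma(u)\ \ge\ \int_{\Sp^{d-1}}\psi(u_1^{-2})\dd\sigma(u).
\end{equation}
Moreover, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item equality holds in \eqref{eq:cx} for some strictly convex $\psi$;
\item $Q$ and $u_1^{-2}$ have the same distribution under $\sigma$;
\item $\min_{\Sp^{d-1}}Q=1$;
\item $(v_j,t_j)$ is balanced.
\end{enumerate}
\end{introtheorem}

Taking $\psi(r)=(c-r)_+$ with $c\downarrow1$ gives $\min Q\le1$. This is the weighted strong polarization inequality of Galicer, Ortega-Moreno and Pinasco \cite{GOP}; see also Ambrus \cite{Am}. For $t_j=1/n$, the equivalence of (iii) and (iv) is Theorem~\ref{thm:MOM}(ii). The other statements then say that Coxeter systems minimize all the functionals in \eqref{eq:cx} at once.

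\subsection{Maximality}

If a function $f\in L^2(\gamma)$ satisfies \eqref{eq:GPI} with $f_1=f_2=f$, then a small negative correlation forces $\E Zf(Z)=0$. Among such functions, our class is already maximal for the inequality with two factors, in the following sense.

\begin{introtheorem}[Self-duality]\label{thm:E}
Let $f\in L^2(\gamma)$ be real with $\E Zf(Z)=0$. Then
\[
\E f(Z)g(Z)\ge\E f(Z)\,\E g(Z)
\]
for every bounded admissible $g$ if and only if $f$ is a limit in $L^2(\gamma)$ of functions $g_k+c_k$, with $g_k$ bounded and admissible and $c_k\in\R$.
\end{introtheorem}

Two questions are left open. We do not know whether the class is maximal for \eqref{eq:GPI} without adding constants and taking limits. We also do not list the balanced systems with unequal weights, although Section~\ref{sec:D} reduces \eqref{eq:bal} to a condition in two-dimensional subspaces.

The interpolation argument of Section~\ref{sec:chambers} is that of \cite{MOM2} and \cite{OG}, applied to affine hyperplanes. The change of variables, followed by a convexity inequality, is due to Ouimet and Greaves. What we add is the passage to continuous families of hyperplanes, and the recognition of the resulting functions through the convexity of $\Omega$.

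\paragraph{Organization of the paper:} Section~\ref{sec:chambers} contains the chamber identities, and Section~\ref{sec:adm} studies admissible functions. Theorem~\ref{thm:B} is proved in Section~\ref{sec:B}, and Theorem~\ref{thm:A} in Section~\ref{sec:A}. Sections~\ref{sec:C}, \ref{sec:D} and~\ref{sec:E} prove the remaining three theorems.

\section{Chamber identities for affine arrangements}\label{sec:chambers}

Let $\cA$ be a finite set of affine hyperplanes $H=\{\ell_H=0\}$ in $\R^d$, where $\ell_H(x)=\ip{w_H}{x}-a_H$ and $|w_H|=1$. Fix weights $t_H>0$. Call $S\subseteq\cA$ \emph{independent} if its normals are linearly independent. The Aomoto space $AO(\cA)$ is the span of the products $\prod_{H\in S}\ell_H^{-1}$ over all independent $S$, the empty set included.

We only need two kinds of arrangements, and we assume that $\cA$ is one of them.
\begin{itemize}
\item \emph{Concurrent arrangements}, whose hyperplanes have a common point. Here $\dim AO(\cA)$ equals the number of chambers, by the theorem of Orlik and Terao \cite{OT}.
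\item \emph{Grids}, made of $m_j$ hyperplanes with normal $v_j$, where $v_1,\dots,v_n$ are linearly independent. Here there are $\prod_j(m_j+1)$ independent sets, and as many chambers.
\end{itemize}
In both cases $\dim AO(\cA)$ is at most the number of chambers. Define
\[
T(x)=x-\sum_H\frac{t_Hw_H}{\ell_H(x)},\qquad
K(x,u)=\det\Big(I+\sum_H\frac{t_H\,w_H\otimes w_H}{\ell_H(x)\ell_H(u)}\Big),\qquad
\mu(u)=\frac1{K(u,u)} .
\]
On each chamber, $\frac12|x|^2-\ip xy-\sum_H t_H\log|\ell_H(x)|$ is strictly convex and tends to $+\infty$ at the boundary and at infinity. Hence $T$ maps each chamber diffeomorphically onto $\R^d$, with Jacobian $1/\mu>0$. The fibre $\mathscr E_y=T^{-1}(y)$ thus has one point in each chamber.

\begin{lemma}[Interpolation and chamber identities]\label{lem:chamber}
For every $y\in\R^d$ and $F\in AO(\cA)$,
\begin{equation}\label{eq:interp}
F(x)=\sum_{u\in\mathscr E_y}\mu(u)F(u)K(x,u).
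\end{equation}
Moreover, for $H,H'\in\cA$,
\begin{equation}\label{eq:chamber}
\sum_{u\in\mathscr E_y}\mu(u)=1,\qquad
\sum_{u\in\mathscr E_y}\frac{\mu(u)}{\ell_H(u)}=0,\qquad
\sum_{u\in\mathscr E_y}\frac{\mu(u)}{\ell_H(u)\ell_{H'}(u)}=\frac{\delta_{HH'}}{t_H}.
\end{equation}
\end{lemma}

The first identity in \eqref{eq:chamber} goes back to Aomoto and Forrester \cite{AF}.

\begin{proof}
Let $\Gamma_S$ be the Gram determinant of the normals of $S$. By the Cauchy--Binet formula,
\[
K(x,u)=\sum_{S\text{ independent}}\Gamma_S\prod_{H\in S}\frac{t_H}{\ell_H(x)\ell_H(u)},
\]
so $K(\cdot,u)\in AO(\cA)$. The matrix that defines $K(x,u)$ sends $x-u$ to $T(x)-T(u)$. It is therefore singular when $x$ and $u$ are distinct points of $\mathscr E_y$. Thus the functions $\mu(u)K(\cdot,u)$, $u\in\mathscr E_y$, are dual to the evaluations at $\mathscr E_y$. By the dimension bound they form a basis, which gives \eqref{eq:interp}.

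Take $F=1$ or $F=1/\ell_H$, and let $x\to\infty$ in a generic direction. Then $K(x,u)\to1$, and the first two identities follow. For the third, take $F=1/\ell_H$, multiply \eqref{eq:interp} by $\ell_{H'}(x)$, restrict to $H'$, and let $x\to\infty$ in a generic direction within $H'$. On the right only $S=\{H'\}$ survives, and we obtain $\delta_{HH'}=t_{H'}\sum_u\mu(u)/(\ell_H(u)\ell_{H'}(u))$.
\end{proof}

Changing variables in each chamber gives the following.

\begin{lemma}\label{lem:cov}
The function $\gamma_d(T(x))$ is a probability density. If $X$ has this density, then $Y=T(X)$ is a standard Gaussian vector, and the law of $X$ given $Y=y$ is $\sum_{u\in\mathscr E_y}\mu(u)\delta_u$. In particular, given $Y$, the variables $\sqrt{t_H}/\ell_H(X)$ are centered and orthonormal.
\end{lemma}

\section{Admissible functions}\label{sec:adm}

The Cauchy transform of the Gaussian extends to the entire function
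\[
G(z)=-i\int_0^\infty e^{izt-t^2/2}\dd t .
\]
It satisfies $G'=1-zG$, and $\Im G=-\pi\gamma$ on $\R$. Integration by parts shows that, as $z\to\infty$ in the closed upper half-plane,
\begin{equation}\label{eq:asym}
G(z)=z^{-1}+z^{-3}+O(|z|^{-4}),\qquad G^{(k)}(z)\sim(-1)^kk!\,z^{-k-1}.
\end{equation}

\begin{lemma}\label{lem:convex}
The function $G$ maps $\C^+$ conformally onto a bounded convex domain $\Omega$, with $0\in\partial\Omega$. Neither $G$ nor $G'$ vanishes on the closed upper half-plane.
\end{lemma}

\begin{proof}
For real $s$ we have $G''=-G-sG'$ and $\overline{G'}=1-s\overline G$. Hence
\[
\Im(G''\overline{G'})=-\Im(G\overline{G'})=-\Im G=\pi\gamma>0 .
\]
So $G'\neq0$ on $\R$, and $\arg G'$ is strictly increasing. Now $\Im G'(s)=\pi s\gamma(s)$ vanishes only at $s=0$, where $G'=1$, and $G'(s)\sim-s^{-2}$ at $\pm\infty$. Therefore $\arg G'$ increases from $-\pi$ to $\pi$, and $G$ traces a convex Jordan curve once on $\R\cup\{\infty\}$. By the argument principle, $G$ maps $\C^+$ conformally onto the interior of this curve. Finally, $\Im G<0$ on the closed half-plane.
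\end{proof}

It follows that sums of admissible functions are admissible. Since $G_\rho$ is an open map, it also suffices to check that its values lie in $\overline\Omega$.

We use a standard consequence of the Nevanlinna representation (see \cite[Section~2]{Ma}). For a holomorphic $F\colon\C^+\to\C^+$ and $m\in\R$, the following are equivalent:
\begin{itemize}
\item $F(iy)=iy-m/(iy)+o(1/y)$ as $y\to\infty$;
\item $F(z)=z-G_\tau(z)$ for a positive measure $\tau$ of mass $m$;
\item $1/F$ is the Cauchy transform of a probability measure with mean $0$ and variance $m$.
\end{itemize}
For a finite positive measure $\tau$, we write $G_\tau(s+i0)=\alpha(s)-i\beta(s)$ for the nontangential boundary values. They exist almost everywhere, and $\beta\ge0$.

\begin{lemma}[Representation]\label{lem:rep}
The formula
\begin{equation}\label{eq:sub}
G_{f\gamma}(z)=G\big(z-G_\tau(z)\big)
\end{equation}
is a bijection between admissible functions with $\E f(Z)=1$, up to null sets, and finite positive measures $\tau$. One has $\tau(\R)=\E Z^2f(Z)-1$. If $C$ is a standard Cauchy variable, then for almost every $s$
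\begin{equation}\label{eq:rep}
f(s)=\E_C\,e^{sh-h^2/2},\qquad h=\alpha(s)+\beta(s)C .
\end{equation}
\end{lemma}

In Muraki's terminology \cite{Mu}, \eqref{eq:sub} says that $f\gamma$ is a monotone convolution of $\gamma$ with a centered law. The measure $\tau=t\delta_a$ corresponds to $f_{t,a}$, and $\tau=0$ to $f=1$.

\begin{proof}
Let $f$ be admissible with $\E f(Z)=1$. Put $m=\E Z^2f(Z)$ and $F=G^{-1}\circ G_{f\gamma}$. Since $G_{f\gamma}(iy)\to0$, Lemma~\ref{lem:convex} gives $F(iy)\to\infty$. By \eqref{eq:asym}, $1/G(w)=w-1/w+O(|w|^{-2})$. Comparing this with $1/G_{f\gamma}(iy)=iy-m/(iy)+o(1/y)$, we get
\[
F(iy)=iy-\frac{m-1}{iy}+o(1/y).
\]
Hence $F(z)=z-G_\tau(z)$ with $\tau(\R)=m-1$. Conversely, the same expansion shows that the right side of \eqref{eq:sub} is always the Cauchy transform of a centered law with finite variance. This law has a density because the transform is bounded.

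For $q\ge0$, the Poisson formula reads $-\Im G(p+iq)=\pi\,\E_C\gamma(p-qC)$. Taking boundary values in \eqref{eq:sub} gives $f(s)\gamma(s)=\E_C\gamma(s-h)$, which is \eqref{eq:rep}.
\end{proof}

\subsection{Log-convex functions}

The next proof counts sign changes, as in the cut criterion of Karlin and Novikoff \cite{KN}.

\begin{proposition}\label{prop:logconvex}
The functions in \textup{(a)} and \textup{(b)} of Theorem~\ref{thm:B} are admissible.
\end{proposition}

\begin{proof}
The set $\overline\Omega$ is an intersection of half-planes $\{w:\Re(\zeta w)\le c\}$ with $c>0$. Fix one of them and a point $z\in\C^+$. We must show that
\[
\int kf\gamma\le0,\qquad\text{where}\quad k(s)=\Re\frac{\zeta}{z-s}-c .
\]
This holds for $f_0(s)=Ae^{bs}$ with $A>0$, since the corresponding transform is $G(z-b)$. By Lemma~\ref{lem:rep} it also holds for $f_0(s)=Ae^{-t^2/2s^2}$ with $t\ge0$. So it is enough to find such an $f_0$ with $k(f-f_0)\le0$. We may assume that $k$ is positive somewhere.

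In case (b), $|z-s|^2k(s)$ is a quadratic polynomial with negative leading coefficient. So $\{k>0\}$ is a bounded interval. Let $f_0=Ae^{bs}$ agree with $f$ at its endpoints. By log-convexity, $f\le f_0$ on the interval and $f\ge f_0$ outside it.

In case (a), $f$ is even, so we may replace $k$ by its even part $\Re\big(\zeta z/(z^2-s^2)\big)-c$, and again assume that it is positive somewhere. Multiplied by $|z^2-s^2|^2$, this is a quadratic polynomial in $s^2$ with negative leading coefficient. Hence, for $s\neq0$, it is positive exactly when $s_0<|s|<s_1$, for some $0\le s_0<s_1<\infty$. If $s_0=0$, take the constant $f_0=f(s_1)$. Otherwise let $f_0=Ae^{-t^2/2s^2}$ agree with $f$ at $s_0$ and $s_1$, which is possible because $g$ is nonincreasing. Convexity of $\log g$ gives $k(f-f_0)\le0$.
\end{proof}

\subsection{Squares of Hermite polynomials}

Let $p_k$ be the orthonormal polynomials for $\gamma$, and put $q_k=G_{p_k\gamma}=(-1)^kG^{(k)}/\sqrt{k!}$. By orthogonality, $G_{p_k^2\gamma}=p_kq_k$. For $k\ge1$,
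\begin{equation}\label{eq:ladder}
p_k'=\sqrt k\,p_{k-1},\quad p_{k-1}'=zp_{k-1}-\sqrt k\,p_k,\quad
q_k'=\sqrt k\,q_{k-1}-zq_k,\quad q_{k-1}'=-\sqrt k\,q_k .
\end{equation}

\begin{proposition}\label{prop:hermite}
For $k\ge1$ and $\zeta\in\C$, we have $\sup_\R\Re(\zeta p_kq_k)\le\sup_\R\Re(\zeta p_{k-1}q_{k-1})$. Consequently $p_k^2$ is admissible.
\end{proposition}

For $\zeta=i$ this says that the maxima of the Hermite functions do not increase with $k$, a result of Sz\'asz \cite{Sz} and Indritz \cite{In}.

\begin{proof}
On $\R$, put
\[
u=\Re(\zeta p_kq_k),\qquad w=\Re(\zeta p_{k-1}q_{k-1}),\qquad b=\tfrac{\sqrt k}{2}\Re\big(\zeta(p_{k-1}q_k+p_kq_{k-1})\big).
\]
By \eqref{eq:ladder},
\[
u'=2b-su,\qquad w'=sw-2b,\qquad b'=k(w-u).
\]
By \eqref{eq:asym}, $u,w\to0$ and $b\to\frac12\Re\zeta$ at both ends of the line.

Suppose that $m=\sup u>\sup w$. Then $m>0$, and $u(s_0)=m$ for some $s_0$. Define
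\[
e=\frac{ms}2-b,\qquad \Lambda=e^2-k(m-u)(m-w)\le e^2 .
\]
We have $e'=m/2+k(u-w)$, $u'=-2e+s(m-u)$ and $w'=2e-s(m-w)$. These give $\Lambda'=me$. At $s_0$ we have $e=\Lambda=0$ and $e'>0$. So, near $s_0$, $e$ has the sign of $s-s_0$ and $\Lambda$ grows away from $s_0$. This persists on the whole line, because $e^2\ge\Lambda$ prevents $e$ from returning to zero. For $s\neq s_0$ it follows that
\[
\big|(\sqrt\Lambda)'\big|=\frac{m|e|}{2\sqrt\Lambda}\ge\frac m2 ,
\]
with strict inequality for large $|s|$. Thus $\sqrt{\Lambda(s)}+\sqrt{\Lambda(-s)}-ms$ is positive and increasing for large $s$. But it is at most $e(s)-e(-s)-ms=b(-s)-b(s)$, which tends to $0$. This contradiction proves the first claim.

By induction and the maximum principle, $\Re(\zeta p_kq_k)\le\sup_\R\Re(\zeta G)$ on $\C^+$ for every $\zeta$. Hence $p_kq_k$ takes its values in $\overline\Omega$. Since $p_k^2$ is even, it is admissible.
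\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

It remains to prove the inequality. Normalize $\E f_j(Z)=1$, and let $\tau_j,\alpha_j,\beta_j$ be given by Lemma~\ref{lem:rep}. Let $C=(C_1,\dots,C_n)$ be independent standard Cauchy variables, and set
\[
h_j(x,C)=\alpha_j(x_j)+\beta_j(x_j)C_j,\quad
W(x,h)=\gamma_d(x)\prod_je^{x_jh_j-h_j^2/2},\quad
D(h)=\sum_{j<k}R_{jk}h_jh_k .
\]
By \eqref{eq:rep}, the left side of \eqref{eq:GPI} equals $\int\E_CW\dd x$. The function
\[
\kappa(r)=\max\{0,(1+r)e^{-r}\}
\]
is continuous, takes values in $[0,1]$, and equals $1$ only at $r=0$. The following statement therefore finishes the proof, and it also controls the case of equality.

\begin{proposition}\label{prop:key}
We have $\int_{\R^d}\E_C[W\kappa(D)]\dd x\ge1$. In particular \eqref{eq:GPI} holds, and equality forces $D(h(x,C))=0$ for almost every $(x,C)$.
\end{proposition}

\begin{proof}
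Enlarging the ambient space, we may assume that $d\ge n$. We will approximate the $\tau_j$ by atomic measures. The untruncated integral is only lower semicontinuous under this approximation, so we prove a truncated bound with a uniform error. For $L>0$, put
\[
M=\sum_j\tau_j(\R),\qquad M_L=\sum_j\tau_j(\{a^2>L\}),\qquad \eta=\frac{d+M}{L^2}.
\]
We claim that
\begin{equation}\label{eq:trunc}
\int_{|x|\le L}\E_C[W\kappa(D)]\dd x\ \ge\ 1-\eta-\tfrac12\sqrt{\eta\,(M^2+M+ML)}-\tfrac12\sqrt{MM_L}.
\end{equation}
The right side tends to $1$ as $L\to\infty$, so this is enough.

\emph{Step 1: finitely supported $\tau_j$ and linearly independent $v_j$.}
Let $\cA$ be the grid of hyperplanes $\{x_j=a\}$ with weights $\tau_j(\{a\})$, where $a$ runs over the atoms of $\tau_j$. Here $\beta_j=0$ and $h_j=G_{\tau_j}(x_j)$, so $T(x)=x-\sum_jh_jv_j$. Expanding $|T(x)|^2$ gives
\begin{equation}\label{eq:W}
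W=e^{D}\gamma_d(T(x)).
\end{equation}
Take $X$ and $Y$ as in Lemma~\ref{lem:cov}, and put $\xi=X-Y=\sum_Ht_Hw_H/\ell_H(X)$. That lemma gives
\[
\E D=0,\qquad\E|\xi|^2=M,\qquad\E|X|^2=d+M .
\]
So the event $B=\{|X|>L\}$ has probability at most $\eta$. Also $2D=|\xi|^2-\sum_jh_j^2\le|\xi|^2$. By \eqref{eq:W}, the left side of \eqref{eq:trunc} is at least
\[
\E[(1+D)\mathbf 1_{B^c}]\ \ge\ 1-\eta-\tfrac12\E[|\xi|^2\mathbf 1_B].
\]
Split $\xi=\xi'+\xi''$, where $\xi'$ collects the terms with $a_H^2\le L$. Then $\E|\xi''|^2=M_L$, so $\E|\ip{\xi}{\xi''}|\le\sqrt{MM_L}$. Since $\ip{w_H}{\xi}=\ell_H(X)-\ell_H(Y)$,
\[
\ip{\xi}{\xi'}=\sum_{a_H^2\le L}t_H\Big(1-\frac{\ell_H(Y)}{\ell_H(X)}\Big).
\]
Conditioning on $Y$ and using $\E\ell_H(Y)^2=1+a_H^2$, we obtain $\E\ip{\xi}{\xi'}^2\le M^2+M(1+L)$. Now \eqref{eq:trunc} follows from $|\xi|^2=\ip{\xi}{\xi'}+\ip{\xi}{\xi''}$ and the Cauchy--Schwarz inequality.

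\emph{Step 2: arbitrary $\tau_j$ and linearly independent $v_j$.}
Let $\tau_j^m$ be the image of $\tau_j$ under rounding towards $0$ to the finite set $\frac1m\mathbb Z\cap[-m,m]$. This preserves $M$ and does not increase $M_L$. Moreover $G_{\tau_j^m}\to G_{\tau_j}$ pointwise on $\C^+$.

The Cauchy variables arise from the oscillation of $G_{\tau_j^m}$ on the real line (compare \cite{AW}). For $\lambda\ge0$, the functions $\exp(-i\lambda G_{\tau_j^m})$ are holomorphic and bounded by $1$ on $\C^+$. They are the Poisson integrals of their boundary values, and the Poisson kernels span a dense subspace of $L^1(\R)$. Hence
\[
e^{-i\lambda G_{\tau_j^m}(s)}\ \longrightarrow\ e^{-i\lambda\alpha_j(s)-\lambda\beta_j(s)}=\E_Ce^{-i\lambda(\alpha_j(s)+\beta_j(s)C_j)}
\]
weak-$*$ in $L^\infty(\R)$. By conjugation, the left side converges to the last expression for $\lambda<0$ as well. Fourier inversion then gives $\theta(G_{\tau_j^m})\to\E_C\theta(\alpha_j+\beta_jC_j)$ weak-$*$ for every Schwartz function $\theta$.

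Write $h_j^m(x)=G_{\tau_j^m}(x_j)$, and use $x_1,\dots,x_n$ as the first $n$ of a system of linear coordinates on $\R^d$. We have shown that
\begin{equation}\label{eq:young}
\int\Psi(x,h^m(x))\dd x\ \longrightarrow\ \int\E_C\Psi(x,h(x,C))\dd x
\end{equation}
whenever $\Psi$ is a product of integrable functions of the single coordinates and Schwartz functions of the single $h_j$. Such products span a dense subspace of $L^1(\R^d;C_0(\R^n))$, and both sides of \eqref{eq:young} are functionals of norm at most $1$ on this space. So \eqref{eq:young} holds on all of it. The space contains $\Psi=\mathbf 1_{\{|x|\le L\}}W\kappa(D)$, and \eqref{eq:trunc} passes to the limit.

\emph{Step 3: arbitrary $v_j$.}
Choose linearly independent unit vectors $v_j^m\to v_j$. All the variables $\ip{v_j^m}{\bZ}$ have the same law. By Lusin's theorem, $\alpha_j(\ip{v_j^m}{x})\to\alpha_j(x_j)$ in measure on $\{|x|\le L\}$, and likewise for $\beta_j$. On this ball, $W\kappa(D)$ is bounded by $e^{nL^2/2}$ and depends continuously on $h$ and on the vectors. Bounded convergence gives \eqref{eq:trunc}.
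\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

For the inequality, replace $\log g_j$ on $(0,1/m)$ by a supporting line at $1/m$. The resulting functions are bounded, nonincreasing and log-convex. They are at most $g_j$, and they converge to $g_j$ as $m\to\infty$. Apply Theorem~\ref{thm:B} to them and use Fatou's lemma on the right side of \eqref{eq:GPI}.

For the converse, fix $t_1>0$ and $0<\delta<\pi/4$, and take
\begin{equation}\label{eq:three}
v_1=(1,0),\qquad v_2,v_3=(\pm\sin\delta,\cos\delta),\qquad t_2=t_3=\frac{2t_1\sin^2\delta}{\cos2\delta}.
\end{equation}
This system is balanced, because $x_2-x_3=2x_1\sin\delta$. Let $T$ be the map of the arrangement $\{v_j^\perp\}$ with these weights, and put $M=t_1+t_2+t_3$. By \eqref{eq:bal},
\[
|x|^2+\sum_j\frac{t_j^2}{x_j^2}=|T(x)|^2+2M .
\]
Let $\phi=g^\theta$ with $0<\theta\le1$. Apply \eqref{eq:GPI} to
\[
f_1(s)=\phi(\lambda s^{-2})e^{-\lambda^2t_1^2/2s^2},\qquad f_j(s)=e^{-\lambda^2t_j^2/2s^2}\quad(j=2,3).
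\]
Rescale $x$ by $\sqrt\lambda$ and change variables in each chamber. The left side of \eqref{eq:GPI} becomes
\[
e^{-\lambda M}\,\E\,\Phi(\bZ/\sqrt\lambda),\qquad\text{where}\quad\Phi(y)=\sum_{u\in\mathscr E_y}\mu(u)\phi(u_1^{-2}).
\]
The function $\Phi$ is continuous, and the case $\lambda=1$ shows that $\E\Phi(\bZ)<\infty$. Hence $\E\Phi(\bZ/\sqrt\lambda)\to\Phi(0)$ as $\lambda\to\infty$. The same computation for single vectors shows that the right side is $e^{-\lambda M}(\phi(1/t_1)+o(1))$. Together with \eqref{eq:chamber}, this gives
\begin{equation}\label{eq:jensen}
\phi(1/t_1)\le\sum_{u\in\mathscr E_0}\mu(u)\phi(u_1^{-2}),\qquad 1/t_1=\sum_{u\in\mathscr E_0}\mu(u)u_1^{-2}.
\end{equation}

Let $u\in\mathscr E_0$, so that $|u|^2=M$. If $u$ is parallel to $v_1$, then $u_1^2=t_1+2t_2$. Otherwise the second component of $T(u)=0$ gives $u_2u_3=2t_2\cos^2\delta$, and then the first gives $u_1^2=t_1\cos^2\delta$. Both values differ from $t_1$ and tend to $t_1$ as $\delta\to0$. So \eqref{eq:jensen} is Jensen's inequality, at any prescribed point, for two-point distributions concentrated arbitrarily near that point.

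This forces $\phi$ to be convex. Otherwise, after subtracting an affine function, $\phi$ would attain its maximum over some compact interval only at interior points, and \eqref{eq:jensen} would fail at the rightmost of them. Letting $\theta\to0$ in $(g^\theta-1)/\theta$, we see that $\log g$ is convex. If $g$ were not nonincreasing, it would grow exponentially at infinity, contradicting $\E g(Z^{-2})<\infty$. \qed

\textsc{Remark:} Convexity alone does not suffice. Let $f(s)=(|s|-1)_+$ or $f(s)=(1-s^{-2})_+^k$, and let the $v_j^\perp$ be $n$ equally spaced lines in the plane. Then $\prod_jf(x_j)$ vanishes for $|x|\le2n/\pi$, and it is at most $|x|^n$ elsewhere. For large $n$ the left side of \eqref{eq:GPI} is at most $e^{-cn^2}$, whereas the right side is $(\E f(Z))^n$.

\section{Proof of Theorem \ref{thm:C}}\label{sec:C}

Normalize $\E f_j(Z)=1$. Suppose first that $(v_j,t_j)$ is balanced and $f_j=f_{t_j,a_j}$ with $a_j=\ip{v_j}{c}$. The hyperplanes $\{x_j=a_j\}$ are distinct and concurrent, and $D=0$. So $W=\gamma_d(T(x))$ as in \eqref{eq:W}, and Lemma~\ref{lem:cov} gives equality.

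Conversely, suppose that equality holds. Put $t_j=\tau_j(\R)$, which is positive because $f_j$ is not constant. Write $G_j=G_{\tau_j}$ on $\C\setminus\R$.

\emph{Step 1: a functional equation.}
By Proposition~\ref{prop:key}, for almost every $x$ the polynomial $C\mapsto D(h(x,C))$ vanishes identically. We may therefore substitute $C_j=\mp i$, with any choice of signs, which turns $h_j$ into $G_j(x_j\pm i0)$. Define
\[
\Phi(z)=\sum_{j<k}R_{jk}G_j(z_j)G_k(z_k)
\]
for $z\in\C^d$ such that every $z_j=\ip{v_j}{z}$ is nonreal. Fix $y\in\R^d$ with all $y_j\neq0$. For almost every $x$, the holomorphic function $\zeta\mapsto\Phi(x+\zeta y)$ on $\C^+$ has nontangential limit $0$ almost everywhere on $\R$. It vanishes by the Luzin--Privalov uniqueness theorem. By continuity, $\Phi\equiv0$.

Letting $\lambda\to\infty$ in $\lambda^2\Phi(i\lambda y)=0$ gives \eqref{eq:bal}. So the system is balanced, and no two vectors are parallel.

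\emph{Step 2: each $\tau_j$ is a point mass.}
We treat $j=1$. Choose a real $y\perp v_1$ with $y_k\neq0$ for $k\neq1$. Put $z=i\lambda y+\zeta v_1$ with $\zeta\in\C^+$, so that $z_1=\zeta$. As $\lambda\to\infty$, dominated convergence gives
\[
\lambda^2\sum_{1<j<k}R_{jk}G_j(z_j)G_k(z_k)\to-b,\qquad
\lambda^2\sum_{k>1}R_{1k}G_k(z_k)=B_\lambda+b'\zeta+o(1),
\]
where
\[
b=\sum_{1<j<k}\frac{R_{jk}t_jt_k}{y_jy_k},\qquad b'=\sum_{k>1}\frac{R_{1k}^2t_k}{y_k^2},\qquad B_\lambda=\lambda^2\sum_{k>1}R_{1k}G_k(i\lambda y_k).
\]
Here $b'>0$, because $v_1$ is not orthogonal to all the other vectors. Since $\Phi(z)=0$ and $G_1(\zeta)\neq0$, the numbers $B_\lambda$ converge to
\[
B=b/G_1(\zeta)-b'\zeta .
\]
This limit cannot depend on $\zeta$, so $b\neq0$. Replacing $y$ by $-y$ fixes $b$ and $b'$ and conjugates $B_\lambda$, so $B$ is real. Thus $G_1(\zeta)=b/(B+b'\zeta)$, which means that $\tau_1=t_1\delta_{a_1}$ for some $a_1\in\R$.

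We now know that $f_j=f_{t_j,a_j}$ for every $j$. With $\ell_j=x_j-a_j$, the equation $\Phi=0$ reads
\begin{equation}\label{eq:affbal}
\sum_{j<k}\frac{R_{jk}t_jt_k}{\ell_j\ell_k}\equiv0 .
\end{equation}

\emph{Step 3: the hyperplanes $\{\ell_j=0\}$ are concurrent.}
Suppose not, and take a minimal set $S$ of them with empty intersection. Then $V=\operatorname{span}\{v_j:j\in S\}$ has dimension $|S|-1$, and $\sum_{j\in S}b_j\ell_j\equiv1$ for some nonzero numbers $b_j$. So
\[
\{x\in V:b_j\ell_j(x)>0\text{ for all }j\in S\}
\]
is a nonempty bounded simplex. Let $J=\{j:v_j\in V\}$. Sending $x$ to infinity in a generic direction of $V^\perp$ shows that \eqref{eq:affbal} remains true with the sum restricted to $J$. Therefore
\[
\Big|\sum_{j\in J}\frac{t_jv_j}{\ell_j}\Big|^2=\sum_{j\in J}\frac{t_j^2}{\ell_j^2}>0 .
\]
But $\prod_{j\in J}|\ell_j|^{t_j}$ attains a positive maximum inside the simplex, and there the vector on the left vanishes. This is a contradiction, so $a_j=\ip{v_j}{c}$ for some $c$.

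\emph{Equal weights.}
If the $f_j$ coincide, so do the $t_j$. We recall from \cite{MOM1,MOM2} why balanced systems with equal weights are exactly the reflection systems without parallel vectors. For $P=\prod_jx_j$ we have $\Delta P/P=2\sum_{j<k}R_{jk}/(x_jx_k)$, so \eqref{eq:bal} says that $P$ is harmonic. In that case $P$ is odd across each $v_j^\perp$, by Schwarz reflection, so the reflections permute the hyperplanes. Conversely, if they permute the hyperplanes, then $P$ and $\Delta P$ are odd across each of them. Hence $P$ divides $\Delta P$, and $\Delta P=0$. \qed

\section{Proof of Theorem \ref{thm:D}}\label{sec:D}

Merging two parallel vectors and adding their weights increases $Q$ strictly at every point where it is finite. So it suffices to treat systems without parallel vectors: for the others, \eqref{eq:cx} follows and all of (i)--(iv) fail. Put
\[
N(x)=\Big|\sum_j\frac{t_jv_j}{x_j}\Big|^2 .
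\]
The system is balanced exactly when $N=Q$. On the sphere $N\ge1$, because $\ip{\sum_jt_jv_j/u_j}{u}=1$.

Apply Lemma~\ref{lem:cov} to $\{v_j^\perp\}$ with the weights $\lambda t_j$, where $\lambda>0$. In this case $\gamma_d(T(x))=\gamma_d(x)e^{\lambda-\lambda^2N(x)/2}$, and we obtain
\[
\E\,e^{-\lambda^2N(\bZ)/2}=e^{-\lambda},\qquad
\E\big[\lambda Q(\bZ)e^{-\lambda^2N(\bZ)/2}\big]=e^{-\lambda}.
\]
Integrate these identities against powers of $\lambda$, using Tonelli's theorem. For each integer $m\ge0$, it follows that $\E N^{-m}$ and $\E\,QN^{-m-1}$ do not depend on the system. They are therefore equal to their values for a single vector, namely $\E Z^{2m}$. The integrands are homogeneous of degree $2m$, so
\[
\int N^{-m}\dd\sigma=\int\frac QN\,N^{-m}\dd\sigma=\int u_1^{2m}\dd\sigma\qquad(m\ge0).
\]
Measures on $[0,1]$ are determined by their moments. Hence, under $\sigma$,
\begin{equation}\label{eq:mart}
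N\ \text{has the law of}\ u_1^{-2},\qquad \E[Q\mid N]=N .
\end{equation}
The first statement is the spherical form of a theorem of Pillai and Meng \cite{PM}. The second gives \eqref{eq:cx}, by the conditional Jensen inequality. If $\psi$ is strictly convex, equality forces $Q=N$. Thus (i) implies (iv). By \eqref{eq:mart}, (iv) implies (ii), and (ii) implies (i) and (iii).

That (iii) implies (iv) is the argument of \cite{MOM2} with weights. Use the weights $t_j$ and $y=0$. Every $u\in\mathscr E_0$ satisfies $|u|=1$ and $N(u)=1$, so (iii) gives $N(u)-Q(u)\le0$. By \eqref{eq:chamber}, $\sum_u\mu(u)(N(u)-Q(u))=0$. Hence $N-Q$ vanishes on $\mathscr E_0$. As it belongs to the Aomoto space, it vanishes identically by \eqref{eq:interp}. \qed

\textsc{Remark:} For pairwise nonparallel vectors, \eqref{eq:bal} can be tested plane by plane. Its left side is homogeneous of degree $-2$ with simple poles, so it vanishes exactly when $\sum_{k\neq j}t_kR_{jk}/x_k=0$ on $v_j^\perp$ for every $j$. Grouping the terms by the plane spanned by $v_j$ and $v_k$, this says that
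\[
\sum_{k\neq j,\ v_k\in\Pi}t_k\cot\theta_{jk}=0
\]
for every two-dimensional subspace $\Pi$ containing $v_j$. Here $\theta_{jk}$ is the oriented angle from $v_j$ to $v_k$. See \cite{Ve} for the trigonometric analogue.

\section{Proof of Theorem \ref{thm:E}}\label{sec:E}

The limits in the statement satisfy the inequality, by Theorem~\ref{thm:B} with $v_1=v_2$. For the converse we linearize \eqref{eq:sub} at $\tau=0$. For a real $\varphi\in L^2(\R)$, define on the real line
\[
U\varphi=\frac{\Im(G'G_\varphi)}{\pi\gamma},\qquad\omega=\frac{|G'|^2}{\gamma},
\]
where $G_\varphi$ stands for the boundary values from $\C^+$. By Lemma~\ref{lem:convex} and \eqref{eq:asym}, $\omega$ is continuous and bounded below by a positive constant.

We first show that $U$ is an isometry from $L^2(\omega)$ into $L^2(\gamma)$. Any complex numbers $a,b,c$ satisfy
\[
\Im(ab)\Im(ac)=|a|^2\Im b\,\Im c+\Im a\,\Im(abc).
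\]
For real $\varphi,\chi\in C_c^\infty(\R)$, use this with $\Im G'=\pi s\gamma$ and $\Im G_\varphi=-\pi\varphi$ to get
\[
U\varphi\,U\chi\,\gamma=\varphi\chi\,\omega+\frac1\pi\Im(sG'G_\varphi G_\chi).
\]
The function $zG'G_\varphi G_\chi$ is $O(|z|^{-3})$ in the upper half-plane, so its integral over $\R$ is zero by Cauchy's theorem. Hence $U$ extends to an isometry. The extension is given by the same formula, since convergence in $L^2(\omega)$ implies convergence in $L^2(\R)$.

Next let $k\ge2$. The function $-q_k/G'$ is holomorphic on the closed upper half-plane and is $O(|z|^{-1})$. So it equals $G_\varphi$, where $\varphi=\Im(q_k/G')/\pi$. This $\varphi$ is bounded by a polynomial times $\gamma$, hence lies in $L^2(\omega)$, and $U\varphi=p_k$. The range of $U$ is closed and contains every $p_k$ with $k\ge2$. As $\E Zf(Z)=0$, we conclude that
\[
f-\E f(Z)=U\varphi\qquad\text{for some }\varphi\in L^2(\omega).
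\]

Now let $\chi\ge0$ belong to $C_c^\infty(\R)$, and let $f_\varepsilon$ be the admissible function attached to the measure $\varepsilon\chi(s)\dd s$ by Lemma~\ref{lem:rep}. Then
\[
f_\varepsilon(s)=-\frac{\Im G(s-\varepsilon G_\chi(s))}{\pi\gamma(s)},
\]
which equals $\exp(\varepsilon sG_\chi-\varepsilon^2G_\chi^2/2)$ off the support of $\chi$. Hence $f_\varepsilon$ is bounded, and $(f_\varepsilon-1)/\varepsilon\to U\chi$ uniformly as $\varepsilon\to0$. Testing the hypothesis with $g=f_\varepsilon$ gives
\[
\int\varphi\chi\,\omega=\int U\varphi\,U\chi\,\gamma\ge0 .
\]
So $\varphi\ge0$, and $\varphi$ is a limit in $L^2(\omega)$ of such functions $\chi$. Therefore $f$ is a limit in $L^2(\gamma)$ of functions $f_\varepsilon/\varepsilon+(\E f(Z)-1/\varepsilon)$, as required. \qed

\end{document}
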